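\documentclass[10pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sU}{\mathsf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
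\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\braid}{braid}
\DeclareMathOperator{\Split}{split}
\DeclareMathOperator{\freeze}{freeze}
\DeclareMathOperator{\dlog}{dlog}

\title{Endpoint Strata of Double Bott--Samelson Cells\\ and Vanishing of Cluster Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mizuno proved that the open endpoint stratum of a double Bott--Samelson cell
\(\Conf(p,q)\) is a cluster localization, quasi-cluster isomorphic to the product
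of a double Bruhat cell and two braid varieties. We extend this theorem to all
endpoint strata \(\Conf(p,q)_{u,v}\). Each stratum has an explicit partition into
pieces defined by the vanishing of some variables of a seed and the nonvanishing
of others. Each piece is a product of \(\Conf(u,v)\), braid varieties and an affine
space, and this decomposition extends to a quasi-cluster isomorphism on a cluster
localization. If the half twist divides \(p\) and \(q\), every stratum is a single
piece. In simply laced type, this divisibility holds exactly when all strata are
smooth of the expected codimension. No component of a lower stratum is a cluster
variety with invertible frozen variables.
\end{abstract}

\section{Introduction}

\subsection{Background}

Two positive braids \(p,q\) determine a double Bott--Samelson cell \(\Conf(p,q)\).
Its points are pairs of flag chains, of types \(p\) and \(q\), that are opposite at
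both ends. A single positive braid determines a braid variety \(X(p)\), whose points
are flag chains with fixed ends. The former has a cluster structure by Shen--Weng
\cite{SW}, and the latter by \cite{CGGLSS} and \cite{GLSB}.

The relative positions \(u,v\in W\) of the two ends of the two chains divide
\(\Conf(p,q)\) into \emph{endpoint strata} \(\Conf(p,q)_{u,v}\). One stratum is open,
namely the one for the Demazure products \(u=\dem(p)\) and \(v=\dem(q)\). For this
stratum and a semisimple group, Mizuno \cite[Theorem~1.1]{Miz} found a seed
\(\Sigma\) and a set \(S\) of mutable vertices such that freezing \(S\) is a cluster
localization with spectrum \(\Conf(p,q)_{u,v}\), and such that the splitting map
\begin{equation}
 \Conf(p,q)_{u,v}\xrightarrow{\sim}\Conf(u,v)\times X(p)\times X(q^\op)
 \tag{\(\ast\)}\label{eq:open}
\end{equation}
is a quasi-cluster isomorphism. Here \(\Conf(u,v)\) is a double Bruhat cell.

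We call the remaining strata \emph{lower} strata. They have positive codimension,
and they can be reducible and singular. This happens already for the word that
serves as the running example of \cite{Miz}; see Example~\ref{ex:running}.

\subsection{Main results}

We describe all endpoint strata in terms of the cluster structure of
\(\Conf(p,q)\). Unless stated otherwise, \(\sG\) is a simply connected Kac--Moody
group of any symmetrizable type.

Write \(*\) for the Demazure product on \(W\), and \(\underline w\) for a reduced word
of \(w\). Consider a factorization of a word \(\bp\) into possibly empty words and
single letters,
\[
 \pi:\quad \bp=\bp_0\,i_1\,\bp_1\,i_2\cdots i_c\,\bp_c\qquad(c\ge0),
\]
and put \(u_0:=\dem(\bp_0)\) and \(u_j:=(u_{j-1}s_{i_j})*\dem(\bp_j)\). We call
\(\pi\) \emph{admissible} if
\begin{equation}
 u_j<u_{j-1}*\dem(\bp_j)\qquad(1\le j\le c)
 \label{eq:admissible}
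\end{equation}
in the Bruhat order. This forces \(u_{j-1}s_{i_j}<u_{j-1}\). We call \(u_c\) the
\emph{end} of \(\pi\), and set
\[
 |\pi|:=c,\qquad
 X(\pi):=X(\bp_0)\times\prod_{j=1}^c X\bigl(\underline{u_{j-1}s_{i_j}}\,\bp_j\bigr).
\]
Admissible factorizations \(\pi\) of \(\bp\) and \(\rho\) of \(\bq^\op\) determine a
locally closed subvariety \(Z_{\pi,\rho}\) of \(\Conf(p,q)\), given by relative
positions (Definition~\ref{def:piece}). Finally, let
\[
 E:=\{(a,b)\in\Aff^2\mid ab\ne1\},\qquad E_0:=\{b=0\}\cong\Aff^1.
\]
The surface \(E\) is a cluster variety with mutable variable \(b\) and frozen
variable \(ab-1\).

\begin{theorem}
\label{thm:main}
Let \(\bp,\bq\) be words for \(p,q\), and let \(u,v\in W\) be arbitrary. Then
\[
 \Conf(p,q)_{u,v}=\bigsqcup_{\pi,\rho}Z_{\pi,\rho},
\]
where \(\pi\) and \(\rho\) run over the admissible factorizations of \(\bp\) and
\(\bq^\op\) with ends \(u\) and \(v^{-1}\). For each pair \((\pi,\rho)\) there are a
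seed \(\Sigma\) of \(\Conf(p,q)\) and disjoint sets \(S,K\) of mutable vertices, with
\(|K|=|\pi|+|\rho|\), such that the following hold.
\begin{enumerate}
\item The piece \(Z_{\pi,\rho}\) is the locus where \(A_s\ne0\) for \(s\in S\) and
\(A_k=0\) for \(k\in K\), and
\[
 \cO(Z_{\pi,\rho})=\cA(\freeze_S\Sigma)\big/(A_k\mid k\in K).
\]
\item Freezing \(S\) is a cluster localization:
\[
 \cA(\freeze_S\Sigma)=\cU(\freeze_S\Sigma)=\cA(\Sigma)[A_s^{-1}\mid s\in S].
\]
\item There is a quasi-cluster isomorphism
\[
 \operatorname{Spec}\cA(\freeze_S\Sigma)\xrightarrow{\sim}
 \Conf(u,v)\times X(\pi)\times X(\rho)\times E^{K}
\]
that carries \(Z_{\pi,\rho}\) onto
\(\Conf(u,v)\times X(\pi)\times X(\rho)\times E_0^{K}\). On \(Z_{\pi,\rho}\), its
first component replaces both flag chains by reduced chains with the same ends.
\item The open stratum is a single piece, and it is the only piece with
\(K=\varnothing\). For this piece the map in \textup{(3)} is \eqref{eq:open}, and the
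cluster variables of suitably normalized seeds of \(X(p)\) and \(X(q^\op)\) pull back
to cluster variables.
\end{enumerate}
\end{theorem}

Mizuno's theorem is the case \(K=\varnothing\) in finite type. In general,
\(\cO(Z_{\pi,\rho})\) is a polynomial ring in \(|K|\) variables over a cluster algebra.
It also follows that the closure of any irreducible component of any endpoint stratum
is a component of the common zero locus of some variables of a single seed.

In finite type, the partition is unnecessary as soon as \(p\) and \(q\) contain the
half twist \(\Delta=\underline{w_0}\). We give each stratum its scheme structure as
the preimage of a product of Schubert cells. Its \emph{expected codimension} is
\(c(u,v):=2\ell(w_0)-\ell(u)-\ell(v)\).

\begin{theorem}
\label{thm:half-twist}
Let \(\sG\) be of finite type.
\begin{enumerate}
\item Suppose that \(\Delta\) divides \(p\) and \(q\). For \(u,v\in W\), write
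\(p=\beta\,\underline{w_0u}\) and \(q^\op=\gamma\,\underline{w_0v^{-1}}\). The stratum
\(\Conf(p,q)_{u,v}\) is nonempty if and only if \(\dem(\beta)=\dem(\gamma)=w_0\). In
that case it is a smooth scheme,
\[
 \Conf(p,q)_{u,v}\cong\Conf(u,v)\times X(\beta)\times X(\gamma)\times\Aff^{c(u,v)},
\]
and Theorem~\ref{thm:main}\textup{(1)--(3)} hold with the entire stratum in place of
\(Z_{\pi,\rho}\).
\item Conversely, suppose that \(\sG\) is simply laced and that every nonempty stratum
is a smooth scheme of the expected codimension. Then \(\Delta\) divides \(p\) and \(q\).
\end{enumerate}
\end{theorem}

The affine space factor cannot be removed by any other choice of cluster structure.

\begin{theorem}
\label{thm:converse}
No irreducible component of a lower stratum is isomorphic to the spectrum of an
upper cluster algebra with invertible frozen variables.
\end{theorem}

Nor can the pieces in Theorem~\ref{thm:main} be enlarged to irreducible components,
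since these may be singular (Example~\ref{ex:triangle}). We do not determine which
pieces are dense in a component.

The proof of Theorem~\ref{thm:main} alternates two moves. The first contracts aninitial segment of a chain whose ends are in generic position, and splits off a braid
variety. The second cancels a pair of equal letters. It splits off a copy of \(E\), in
which the line \(E_0\) is the locus where the chain turns back on itself. We apply the
first move to the longest possible segment, which is what
\eqref{eq:admissible} expresses. To see that both moves respect the cluster structures,
we show that a seed whose torus is a product is itself a product up to
quasi-equivalence (Lemma~\ref{lem:product}). It then suffices to exhibit one such
torus (Proposition~\ref{prop:charts}).

\subsection{Relation with Deodhar decompositions and splicing}

The pieces \(Z_{\pi,\rho}\) are unions of the finer pieces obtained, following Deodhar
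\cite{Deo}, by fixing the position of every flag. Decompositions of that kind appear in
\cite{CGGS} as weaves with cups. Loci where some cluster variables vanish and others
do not were used by Lam--Speyer \cite{LS} for acyclic cluster varieties. The vanishing
of one variable at a repeated letter is the basis of the deletion--contraction
induction of \cite{GLSB}, from which we also take the Deodhar charts and their
two-form.

Our two moves are cases of one isomorphism (Proposition~\ref{prop:split}). It goes back
to Kazhdan--Lusztig \cite{KL}, see \cite[Lemma~2.2]{KWY}, and is a form of the splicing
map of Gorsky--Kim--Scroggin--Simental \cite{GKSS}. They conjectured that such maps are
quasi-cluster and proved some cases, and \cite{Miz} proves others. Obtaining seeds by
localizing in a larger cell is the approach of M\'enard \cite{Men} and Bao--Ye
\cite{BY}, and the latter proved that the varieties \(X_y(\bi)\) below have upper
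cluster structures. We prove what we need about these maps, starting from the theorem
of Shen--Weng. The results of \cite{Miz} enter only in the comparison of
Remark~\ref{rem:comparison}.

\section{Basic setup}

\subsection{Groups and flags}

Let \(c_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle\) (\(i,j\in I\)) be a generalized
Cartan matrix with \(d_ic_{ij}=d_jc_{ji}\), \(d_i\in\mathbb Z_{>0}\). Let \(\sG\) be the
minimal Kac--Moody group over \(\C\) whose maximal torus \(\sH\) has the simple coroots
as a basis of cocharacters, and let \((\omega_i)\) be the dual basis. Let
\(\sB_\pm=\sH\sU_\pm\) be the standard Borel subgroups. Fix homomorphisms
\(\varphi_i:\mathrm{SL}_2\to\sG\), with root subgroups \(x_{\pm i}\), and put
\[
 B_i(t):=\varphi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad
 \dot s_i:=B_i(0),\qquad\text{so that}\qquad
 B_i(t)=x_i(t)\dot s_i=\dot s_ix_{-i}(-t).
\]
The lifts \(\dot w\) are defined using reduced words. For \(h\in\sH\) we have
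\begin{equation}
 hB_i(t)=B_i(\alpha_i(h)t)\,s_i(h),\qquad
 B_i(t)=x_{-i}(1/t)\,\alpha_i^\vee(t)\,x_i(-1/t)\quad(t\ne0).
 \label{eq:sl2}
\end{equation}
For a word \(\bi=i_1\cdots i_m\) and \(z\in\Aff^\bi:=\Aff^m\), put
\(B_\bi(z):=B_{i_1}(z_1)\cdots B_{i_m}(z_m)\) and \(s_\bi:=s_{i_1}\cdots s_{i_m}\).

We use the following standard facts; see \cite{Kum}, \cite[Section~2]{SW} and
\cite[Section~3.1]{BY}. The isomorphisms are isomorphisms of ind-varieties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item We have \(\sG=\bigsqcup_w\sB_+\dot w\sB_+=\bigsqcup_w\sB_-\dot w\sB_+\). The set
\(\sB_-\sB_+\cong\sU_-\times\sH\times\sU_+\) is the locus where the principal minors
\(\Delta_i\), \(i\in I\), do not vanish.
\item Put \(\sN_w:=\dot w\sU_-\dot w^{-1}\) and \(\sN_w^\pm:=\sN_w\cap\sU_\pm\).
Multiplication in either order is an isomorphism \(\sN_w^+\times\sN_w^-\to\sN_w\), and
\(\sB_\pm\dot w\sB_+=\sN_w^\pm\dot w\sB_+\). For a reduced word \(\bw\) of \(w\), the map
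\(B_\bw:\Aff^\bw\to\sN_w^+\dot w\) is an isomorphism.
\item We have \(\sU_\pm=x_{\pm i}(\C)\ltimes\sU_\pm^i\), where
\(\sU_\pm^i:=\sU_\pm\cap\dot s_i\sU_\pm\dot s_i^{-1}\) is normalized by
\(\varphi_i(\mathrm{SL}_2)\).
\end{enumerate}
An element \(g\in\sB_-\dot w\sB_+\) lies in \(\sU_-\dot wh\sU_+\) for a unique
\(h\in\sH\), its \emph{Cartan part}.

The relative position is defined by \(\pos(g\sB_+,g'\sB_+)=w\) if
\(g^{-1}g'\in\sB_+\dot w\sB_+\), and \(\pos(\sB_-g,\sB_-g')=w\) if
\(gg'^{-1}\in\sB_-\dot w\sB_-\). A \emph{chain of type} \(\bi\) is a sequence of flags
with successive positions \(s_{i_1},\dots,s_{i_m}\). Suppose that
\(\pos(\sB,\sB')=w\) and \(\pos(\sB',\sB'')=s_i\). Then \(\pos(\sB,\sB'')\) is \(ws_i\)
if \(ws_i>w\), and is \(w\) or \(ws_i\) otherwise. A chain of reduced type is determined
by its ends, and the space of chains depends only on the positive braid
\cite[Theorem~2.18]{SW}.

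By (G3), an element of \(\sU_+\) passes through \(B_i(t)\) from left to right at the cost
of translating \(t\). An element of \(\sU_-\) does the same from right to left. Together
with \eqref{eq:sl2}, this defines a left action of \(\sB_+\) and a right action of
\(\sU_-\) on \(\Aff^\bi\) such that
\begin{equation}
 gB_\bi(z)\in B_\bi(g\cdot z)\,s_\bi^{-1}(h)\,\sU_+\quad(g\in h\sU_+),\qquad
 B_\bi(z)n\in\sU_-B_\bi(z\cdot n)\quad(n\in\sU_-).
 \label{eq:actions}
\end{equation}
These are the translation actions on the chains
\((B_{i_1}(z_1)\cdots B_{i_r}(z_r)\sB_+)_r\) and
\((\sB_-B_{i_r}(z_r)\cdots B_{i_m}(z_m))_r\). In particular, the first is compatible
with passing to a prefix of \(\bi\), and the second with passing to a suffix.

\begin{lemma}
\label{lem:step}
Let \(g=n_-\dot\tau hn_+\) with \(n_\pm\in\sU_\pm\), \(\tau\in W\), \(h\in\sH\). Define
translates \(a,b\) of \(z\) by \(B_i(z)n_-\in\sU_-B_i(a)\) and
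\(n_+B_i(z)\in B_i(b)\sU_+\).
\begin{enumerate}
\item If \(\tau s_i<\tau\), then \(gB_i(z)\in\sB_-\dot\tau\dot s_i\sB_+\). If
\(\tau s_i>\tau\), then \(gB_i(z)\) lies in \(\sU_-\dot\tau\dot s_i\,s_i(h)\sU_+\) for
\(b=0\), and in \(\sU_-\dot\tau h\alpha_i^\vee(b)\sU_+\) for \(b\ne0\).
\item If \(s_i\tau<\tau\), then \(B_i(z)g\in\sB_-\dot s_i\dot\tau\sB_+\). If
\(s_i\tau>\tau\), then \(B_i(z)g\) lies in \(\sU_-\dot s_i\dot\tau h\sU_+\) for \(a=0\),
and in \(\sU_-\alpha_i^\vee(a)\dot\tau h\sU_+\) for \(a\ne0\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), \(\dot\tau h\) conjugates \(x_i(\C)\) into \(\sU_-\) in the first case, and
\(x_{-i}(\C)\) into \(\sU_-\) in the second. Now use \eqref{eq:sl2}. Part (2) is
symmetric.
\end{proof}

For rational maps \(h,h'\) from a variety to \(\sH\), define a two-form
\[
 \{h,h'\}:=\sum_{i,j}d_ic_{ij}\,\dlog\omega_i(h)\wedge\dlog\omega_j(h').
\]
This symbol is alternating, bimultiplicative and \(W\)-invariant. It satisfies
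\begin{equation}
 \{\alpha_i^\vee(f),h\}=d_i\dlog f\wedge\dlog\alpha_i(h),\qquad\text{and hence}\qquad
 \{h,s_i(h)\}=0.
 \label{eq:symbol}
\end{equation}

\subsection{Seeds and charts}

In this subsection, all varieties are irreducible and affine, with factorial coordinate
rings. We write \(D(f)\) for the locus \(f\ne0\). A \emph{chart} on \(Y\) is an open
subset \(T\cong\Gm^d\) with a base point \(1\). A \emph{character} of \(T\) is an
invertible function on \(T\) with value \(1\) at the base point.

Our seeds \(\Sigma=(\varepsilon,(A_j))\) are skew-symmetrizable. Frozen variables are
inverted in the cluster algebra \(\cA(\Sigma)\) and in the upper cluster algebra
\(\cU(\Sigma)\), and a \emph{frozen monomial} may have negative exponents. For mutable
\(k\), put \(X_k:=\prod_jA_j^{\varepsilon_{kj}}\). The exchange relation reads
\begin{equation}
 A_kA_k'=M(1+X_k),
 \label{eq:exchange}
\end{equation}
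where \(M\) is a monomial in the variables other than \(A_k\).

\begin{definition}[Seed on a variety]
A \emph{seed on \(Y\)} is a seed with \(\cU(\Sigma)=\cO(Y)\) whose \(X_k\) are
multiplicatively independent. Its chart is \(T_\Sigma:=D(\prod_jA_j)\), based at the
point where all \(A_j\) equal \(1\). A rational linear combination \(\Omega\) of the
forms \(\dlog A_j\wedge\dlog A_l\) \emph{orients} \(\Sigma\) if, for every mutable \(k\),
its contraction with \(A_k\partial/\partial A_k\) is a positive multiple of
\(\dlog X_k\).
\end{definition}

Independence is preserved by mutation \cite[Lemma~3.2]{BFZ}. So is orientation: it says
that \(\Omega\) is the canonical two-form of \(\Sigma\), for some symmetrizer and some
entries between frozen vertices, and that form is mutation invariant \cite{FG}.

Two seeds are \emph{quasi-equivalent} if they have the same frozen monomials and the
same \(X_k\), and their mutable variables agree up to frozen monomials. This relation
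commutes with mutation and preserves \(\cA\), \(\cU\) and the chart \cite{Fra}. A
\emph{cluster structure} is a mutation class of seeds on \(Y\) up to quasi-equivalence,
and a \emph{quasi-cluster isomorphism} is an isomorphism that matches cluster
structures. A \emph{cluster embedding} \(Y'\to Y\) is a quasi-cluster isomorphism onto
an open set \(D(\prod_{s\in S}A_s)\) with the seed \(\freeze_S\Sigma\), where \(\Sigma\)
belongs to the cluster structure of \(Y\). By mutating outside \(S\), we may match
\(\freeze_S\Sigma\) with any given seed of \(Y'\). Hence cluster embeddings are closed
under composition. They are also closed under products.

\begin{lemma}[cf.\ \cite{GLS}]
\label{lem:seed}
Let \(\Sigma\) be a seed on \(Y\).
\begin{enumerate}
\item A regular function on \(Y\) that is invertible on \(T_\Sigma\) is a scalar times a
Laurent monomial with nonnegative exponents at mutable vertices. The mutable variables
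are pairwise nonassociate primes.
\item The character \(X_k\) is primitive, and equals \(-1\) at the generic point of
\(\{A_k=0\}\).
\item For any set \(S\) of mutable vertices, \(\freeze_S\Sigma\) is a seed on
\(D(\prod_{s\in S}A_s)\).
\item Two seeds on \(Y\) with the same chart that are oriented by the same form are
quasi-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:exchange}, a monomial with a negative exponent at \(k\) is not a Laurent
polynomial in the variables of \(\mu_k\Sigma\). Applying this to the factors of \(A_k\)
shows that \(A_k\) is irreducible, and that it divides no other variable.

(2) The second assertion follows from \eqref{eq:exchange}. Since \(A_k'\) is prime,
\(1+X_k\) is irreducible in \(\cO(T_\Sigma)\), so \(X_k\) is not a proper power.

(3) Let \(R\) and \(R_k\) be the Laurent rings of \(\Sigma\) and \(\mu_k\Sigma\). By
independence, \(\cU(\Sigma)=R\cap\bigcap_kR_k\) and
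\(\cU(\freeze_S\Sigma)=R\cap\bigcap_{k\notin S}R_k\) \cite[Corollary~1.9]{BFZ}.
Localization commutes with finite intersections, and \(R_s[A_s^{-1}]\supset R\).

(4) By (1), the frozen monomials of either seed are the characters that are units on
\(Y\). The mutable variables are equations of the components of \(Y\setminus T_\Sigma\),
so they agree up to frozen monomials. The vector field \(A_k\partial/\partial A_k\)
multiplies a character by its order along \(\{A_k=0\}\), so it is the same for both
seeds. Thus the two characters \(X_k\) lie on the same ray, and they agree by (2).
\end{proof}

\begin{lemma}[Product charts]
\label{lem:product}
Let \(\Sigma\) be a seed on \(Y_1\times Y_2\) whose chart is a product \(T_1\times T_2\)
of charts. Then \(\Sigma\) is quasi-equivalent to \(\Sigma_1\sqcup\Sigma_2\), where
\(\Sigma_r\) is a seed on \(Y_r\) with chart \(T_r\). If \(\Omega\) orients \(\Sigma\),
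then its restrictions to \(T_1\times\{1\}\) and \(\{1\}\times T_2\) orient \(\Sigma_1\)
and \(\Sigma_2\).
\end{lemma}

\begin{proof}
Each divisor \(\{A_k=0\}\) is a component of the complement of \(T_1\times T_2\), so it
has the form \(D\times Y_2\) or \(Y_1\times D\). This divides the mutable vertices into
two sets \(I_1,I_2\). Write each character as \(\chi=\chi^{(1)}\chi^{(2)}\), where
\(\chi^{(r)}\) is a character of \(T_r\). Along the divisors indexed by \(I_r\), the
characters \(\chi\) and \(\chi^{(r)}\) have the same order, and the other factor has
order zero. Hence \(A_k^{(2)}\) is a frozen monomial for \(k\in I_1\), and
\(A_k^{(1)}\) is one for \(k\in I_2\). For the same reason, the group of frozen
monomials is a product \(F_1\times F_2\). Thus the \(A_k^{(r)}\), \(k\in I_r\), together
with a basis of \(F_r\), form a basis of the characters of \(T_r\). We take them as the
variables of \(\Sigma_r\).

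For \(k\in I_1\) we have \(X_k^{(1)}X_k^{(2)}=-1\) generically on \(D\times Y_2\), so
\(X_k^{(2)}\) is constant, hence trivial. The same holds with the indices exchanged.
Expanding the \(X_k\), \(k\in I_r\), in the variables of \(\Sigma_r\) defines its
exchange matrix, whose mutable part is a block of that of \(\Sigma\). By construction
\(\Sigma_1\sqcup\Sigma_2\) is quasi-equivalent to \(\Sigma\). A rational function on
\(Y_r\) lies in \(\cU(\Sigma_r)\) if and only if it lies in
\(\cU(\Sigma_1\sqcup\Sigma_2)\), so \(\cU(\Sigma_r)=\cO(Y_r)\). Finally, the vector field
of \(k\in I_r\) is tangent to the factor \(T_r\), so contraction with it commutes with
restriction.
\end{proof}

\begin{definition}[Adjacent charts]
Two charts \(T,T'\) on \(Y\) are \emph{adjacent} if there is an open subset
\(V\cong E\times\Gm^{d-2}\) of \(Y\) in which \(T=\{a\ne0\}\) and \(T'=\{b\ne0\}\), with
base points \(((1,2),1)\) and \(((2,1),1)\).
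\end{definition}

Adjacency is preserved by open embeddings and by products with a fixed chart.

\begin{lemma}
\label{lem:adjacent}
A chart adjacent to \(T_\Sigma\) is the chart of a mutation of \(\Sigma\).
\end{lemma}

\begin{proof}
Let \(T=T_\Sigma\), and let \(F\) be the group generated by \(ab-1\) and the coordinates
of \(\Gm^{d-2}\). The characters of \(T\) are generated by \(F\) and \(a\), and those of
\(T'\) by \(F\) and \(b\). Since \(V\setminus T\) is an irreducible divisor, exactly one
variable \(A_k\) vanishes somewhere on \(V\). So \(A_k\in aF\), and the other variables
form a basis of \(F\). Lemma~\ref{lem:seed}(2) gives \(X_k=(ab-1)^{\pm1}\), and then
\(A_k'\in bF\) by \eqref{eq:exchange}. Thus the variables of \(\mu_k\Sigma\) form a
basis of the characters of \(T'\).
\end{proof}

\section{Decomposition of flag configurations}

\subsection{Double Bott--Samelson cells and braid varieties}

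For a word \(\bi\) and \(y\in W\), put
\[
 X_y(\bi):=\{z\in\Aff^\bi\mid B_\bi(z)\in\sB_-\dot y\sB_+\},\qquad
 D_y(\bi):=\{z\in\Aff^\bi\mid B_\bi(z)\in\dot y\sB_-\sB_+\}.
\]
By (G1), \(D_y(\bi)\) is a principal open subset of \(\Aff^\bi\). We write
\(h:X_y(\bi)\to\sH\) for the Cartan part of \(B_\bi(z)\).

\begin{lemma}
\label{lem:slice}
The subset \(X_y(\bi)\) is closed in \(D_y(\bi)\), and the action map
\(\sN_y^+\times X_y(\bi)\to D_y(\bi)\) is an isomorphism. The variety \(X_y(\bi)\) is
nonempty exactly when \(y\le\dem(\bi)\). It is then smooth, irreducible, affine and
factorial, of dimension \(|\bi|-\ell(y)\). If \(y=\dem(\bi)\), then \(X_y(\bi)\) is the
braid variety \(X(\bi):=\{B_\bi(z)\in\dot y\sB_+\}\), and
\(D_y(\bi)=\{B_\bi(z)\in\sB_+\dot y\sB_+\}\).
\end{lemma}

\begin{proof}
The first assertion follows from (G1) and (G2). Since \(\sN_y^+\) is an affine space,
\(X_y(\bi)\) inherits the listed properties from \(D_y(\bi)\). By
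Lemma~\ref{lem:step}(1), \(X_y(\bi)\) can be nonempty only if \(y\) is the product of a
subword of \(\bi\), and following the rightmost reduced subword for \(y\) produces a
point. Let \(y=\dem(\bi)\) and \(z\in X_y(\bi)\), and let
\(B_\bi(z)\in\sB_+\dot w\sB_+\). Then \(w\le y\), while \(X_y(\underline w)\ne\varnothing\)
gives \(y\le w\). So \(w=y\), and (G2) gives the last assertion.
\end{proof}

For words \(\bp=p_1\cdots p_m\) and \(\bq=q_1\cdots q_n\), the cell \(\Conf(\bp,\bq)\) is
the space of \(\sG\)-orbits of tuples \((\sA^0;\sB^\bullet;\sB_\bullet;\sA_n)\). Here
\(\sB^0,\dots,\sB^m\in\sG/\sB_+\) is a chain of type \(\bp\), and
\(\sB_0,\dots,\sB_n\in\sB_-\backslash\sG\) is a chain of type \(\bq\). The decorations
\(\sA^0\in\sG/\sU_+\) and \(\sA_n\in\sU_-\backslash\sG\) lift \(\sB^0\) and \(\sB_n\). The
pairs \((\sB_0,\sB^0)\) and \((\sB_n,\sB^m)\) are required to be opposite, where
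\(\sB_-g\) and \(g'\sB_+\) are opposite if \(gg'\in\sB_-\sB_+\). The endpoint stratum
\(\Conf(\bp,\bq)_{u,v}\) is given by \(\pos(\sB^0,\sB^m)=u\) and \(\pos(\sB_0,\sB_n)=v\).

Each orbit has a unique representative with \(\sA^0=\sU_+\) and \(\sB_0=\sB_-\). Writing
\[
 \sB^r=B_{p_1}(z_1)\cdots B_{p_r}(z_r)\sB_+,\qquad
 \sB_r=\sB_-B_{q_r}(\zeta_r)\cdots B_{q_1}(\zeta_1),\qquad
 \sA_n=\sU_-\eta B_{q_n}(\zeta_n)\cdots B_{q_1}(\zeta_1)
\]
with \(\eta\in\sH\), we obtain
\begin{equation}
 \Conf(\bp,\bq)=\sH\times X_e(\bq^\op\bp).
 \label{eq:conf}
\end{equation}
Transposing all flags and reversing both chains gives the \emph{transposition}
\(\Conf(\bp,\bq)\cong\Conf(\bq^\op,\bp^\op)\). It sends the stratum of \((u,v)\) to the
stratum of \((v^{-1},u^{-1})\).

\subsection{Splitting off a factor of a word}

Let \(\bi=\ba\bb\bc\), let \(\bw\) be a reduced word of \(w\in W\), and put
\[
 \cV:=\{(z_\ba,z_\bb,z_\bc)\in X_y(\ba\bb\bc)\mid z_\bb\in D_w(\bb)\}.
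\]
For \(z_\bb\in D_w(\bb)\) there is a unique factorization
\begin{equation}
 B_\bb(z_\bb)=n_-B_\bw(z')g_+,\qquad n_-\in\sN_w^-,\quad z'\in\Aff^\bw,\quad g_+\in\sB_+.
 \label{eq:factor}
\end{equation}
Define \(\red(z):=(z_\ba\cdot n_-,\,z',\,g_+\cdot z_\bc)\). Let \(\braid(z)\) be the
unique point of \(X_w(\bb)\) in the \(\sN_w^+\)-orbit of \(z_\bb\).

\begin{proposition}
\label{prop:split}
The map \(\Split:=(\red,\braid)\) is an isomorphism
\(\cV\to X_y(\ba\bw\bc)\times X_w(\bb)\). With \(h^{\red}:=h\circ\red\) and
\(h^{\mathrm{br}}:=h\circ\braid\), we have
\begin{equation}
 h=h^{\red}\cdot s_\bc^{-1}(h^{\mathrm{br}}).
 \label{eq:cartan}
\end{equation}
\end{proposition}

\begin{proof}
Let \(z'\in\Aff^\bw\) and \(\xi\in X_w(\bb)\). Write \(B_\bw(z')=m_+\dot w\) and
\(B_\bb(\xi)\in m_-\dot w\sB_+\) with \(m_\pm\in\sN_w^\pm\). For \(n_+\in\sN_w^+\), the
point \(z_\bb=n_+\cdot\xi\) satisfies \eqref{eq:factor} if and only if
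\(n_+^{-1}n_-=m_-m_+^{-1}\). By (G2) this has a unique solution, which is regular in
\((z',\xi)\). So \(z_\bb\mapsto(z',\xi)\) is an isomorphism, and hence so is
\[
 \Split:\Aff^\ba\times D_w(\bb)\times\Aff^\bc\longrightarrow\Aff^{\ba\bw\bc}\times X_w(\bb).
\]
Moreover \(g_+\in h(\xi)\sU_+\). By \eqref{eq:actions},
\(B_{\ba\bb\bc}(z)\in\sU_-B_{\ba\bw\bc}(\red z)\,s_\bc^{-1}(h(\xi))\sU_+\). This matches
the conditions imposed by \(y\), and proves \eqref{eq:cartan}.
\end{proof}

\subsection{Partition of the endpoint strata}

\begin{definition}[Pieces]
\label{def:piece}
Let \(\pi\) be an admissible factorization of a word \(\bp\) of length \(m\). Let \(r_j\)
be the position of the letter \(i_j\), and put \(r_0:=0\) and \(r_{c+1}:=m+1\). For a
chain \(\sB^\bullet\) of type \(\bp\), put \(\sigma_r:=\pos(\sB^0,\sB^r)\). The chain
\emph{follows} \(\pi\) if
\[
 \sigma_{r_{j+1}-1}=u_j\quad(0\le j\le c),\qquad
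 \sigma_{r_j}=u_{j-1}s_{i_j}\quad(1\le j\le c).
\]
The piece \(Z_{\pi,\rho}\subset\Conf(\bp,\bq)\) consists of the points whose plus chain
follows \(\pi\), and whose transpose has a plus chain that follows \(\rho\).
\end{definition}

\begin{proposition}
\label{prop:partition}
Every chain of type \(\bp\) follows exactly one admissible factorization \(\pi\). We have
\(|\pi|=0\) if and only if \(\sigma_m=\dem(\bp)\).
\end{proposition}

\begin{proof}
For \(k\le r\), put \(\delta_k(r):=\sigma_k*\dem(p_{k+1}\cdots p_r)\). Since
\(\sigma_r\le\sigma_{r-1}*s_{p_r}\) and \(*\) is monotone,
\begin{equation}
 \sigma_r\le\delta_l(r)\le\delta_k(r)\qquad(k\le l\le r).
 \label{eq:monotone}
\end{equation}
Call \(r\) \emph{generic from} \(k\) if \(\sigma_r=\delta_k(r)\). Starting with
\(r_0=0\), let \(r_{j+1}-1\) be the last index that is generic from \(r_j\), and stop
when this index is \(m\). For \(j\ge1\), the index \(r_j-1\) is generic from \(r_{j-1}\)
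and \(r_j\) is not. Hence \(\sigma_{r_j}=\sigma_{r_j-1}s_{i_j}<\sigma_{r_j-1}\), and
inductively \(\sigma_{r_{j+1}-1}=u_j\). Since \(r_{j+1}-1\) is not generic from
\(r_{j-1}\), we get
\[
 u_j<\delta_{r_{j-1}}(r_{j+1}-1)=u_{j-1}*\dem(\bp_j).
\]
So this factorization is admissible, and the chain follows it.

Conversely, suppose that the chain follows an admissible \(\pi\). Then \(r_j-1\) is
generic from \(r_{j-1}\). We show by descending induction on \(j\le c\) that no
\(r\ge r_j\) is generic from \(r_{j-1}\). By \eqref{eq:monotone}, such an \(r\) would
also be generic from \(r_j\), so \(r<r_{j+1}\) by induction. The equality
\(\delta_{r_j}(r)=\delta_{r_{j-1}}(r)\) then persists up to the index \(r_{j+1}-1\),
contradicting \eqref{eq:admissible}. Thus \(\pi\) is the factorization constructed above.
The last assertion is clear from the construction.
\end{proof}

\section{Deodhar charts}

\subsection{Charts of nested intervals}

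Let \(\bi\) have length \(m\), and let \(y\le\dem(\bi)\). A \emph{nest} \(\cJ\) is a
sequence of intervals \(\varnothing=J_0\subset J_1\subset\dots\subset J_m=[1,m]\) with
\(|J_r|=r\). The \(r\)-th step adds a letter \(i\) on the right (\(\epsilon_r=1\)) or on
the left (\(\epsilon_r=-1\)); the first step may be regarded as either. Put \(y_m:=y\).
Put \(y_{r-1}:=\min(y_r,y_rs_i)\) for a right step, and \(y_{r-1}:=\min(y_r,s_iy_r)\) for
a left step. The lifting property of the Bruhat order gives
\(y_r\le\dem(\bi|_{J_r})\), so \(y_0=e\). A step is \emph{solid} if \(y_{r-1}=y_r\), and
\emph{hollow} otherwise.

Let \(g_r\) be the product of the factors of \(B_\bi(z)\) indexed by \(J_r\). Define
\[
 T_\cJ:=\{z\mid g_r\in\sB_-\dot y_r\sB_+\text{ for all }r\},\qquad
 \Omega_\cJ:=\sum_{r=1}^m\epsilon_r\{h_r,h_{r-1}\},
\]
where \(h_r\) is the Cartan part of \(g_r\). By Lemma~\ref{lem:step}, a hollow step
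determines the new coordinate, and a solid step adds a free parameter \(a\) or \(b\) in
\(\Gm\), which can be read off from \(h_r/h_{r-1}\). So
\(T_\cJ\cong\Gm^{m-\ell(y)}\), and it is open in \(X_y(\bi)\) by dimension. We base this
chart at the point where all solid parameters equal \(1\), that is, where all \(h_r=1\).
Hollow steps contribute zero to \(\Omega_\cJ\) by \eqref{eq:symbol}.

\begin{proposition}
\label{prop:flip}
The rational form \(\Omega_\cJ\) does not depend on \(\cJ\). Any two charts \(T_\cJ\) are
joined by a sequence of adjacent charts.
\end{proposition}

\begin{proof}
Any two nests are connected by changing one interval at a time. So assume that two
nests differ only in \(J_r\), and that \(J_{r+1}\) is \(J_{r-1}\) with a letter \(i\) added
on the left and a letter \(j\) on the right. In both nests, \(\tau:=y_{r-1}\) is the
minimal element of \(\langle s_i\rangle y_{r+1}\langle s_j\rangle\). Put
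\(\kappa:=h_{r-1}\) and \(\kappa':=h_{r+1}\). Let \(h_L\) and \(h_R\) be the values of
\(h_r\) when \(i\), respectively \(j\), is added first. The two forms differ by
\(\pm\{h_Lh_R,\kappa\kappa'\}\). With \(a,b\) as in Lemma~\ref{lem:step},
\[
 g_{r+1}\in\sU_-B_i(a)\dot\tau\kappa B_j(b)\sU_+.
\]

Suppose that \(s_i\tau\ne\tau s_j\). Then \(\ell(s_i\tau s_j)=\ell(\tau)+2\), and
\(\tau^{-1}\alpha_i\) is a positive root other than \(\alpha_j\). The element of
\(\sU_+\) produced by the left step therefore lies in \(\sU_+^j\), and does not change
\(b\). Likewise the right step does not change \(a\). So the two nests have the same
parameters and the same chart. We have \(\kappa\kappa'=h_Lh_R\) if \(b\ne0\), and
\(\kappa\kappa'=s_j(h_Lh_R)\) if \(b=0\). In both cases the forms agree.

Suppose that \(s_i\tau=\tau s_j\). Then \(\dot s_i\dot\tau=\dot\tau\dot s_j\), and hence
\(B_i(a)\dot\tau=\dot\tau B_j(a)\). With \(\tilde b:=\alpha_j(\kappa)b\),
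\[
 B_i(a)\dot\tau\kappa B_j(b)
 =\dot\tau\,\varphi_j\begin{pmatrix}a\tilde b-1&-a\\ \tilde b&-1\end{pmatrix}s_j(\kappa).
\]
Step \(r\) is solid in both nests, with \(h_L=\kappa\alpha_j^\vee(a)\) and
\(h_R=\kappa\alpha_j^\vee(b)\). Thus \(\alpha_j(h_Lh_R)=(a\tilde b)^2\).

If \(y_{r+1}=\tau s_j\), then \(a\tilde b=1\), so the two charts and their base points
coincide. Also \(\kappa'=h_R\), so \(\kappa\kappa'=h_Lh_R\,\alpha_j^\vee(1/a)\). If
\(y_{r+1}=\tau\), then \(a\tilde b\ne1\) and
\(\kappa\kappa'=h_Lh_R\,\alpha_j^\vee(1-1/(a\tilde b))\). In both cases the forms agree by
\eqref{eq:symbol}. In the second case, omitting the condition on \(g_r\) defines an open
subset of \(X_y(\bi)\). The pair \((a,\tilde b)\) and the other solid parameters identify
it with the product of \(E\) and a torus, and the two charts are adjacent in it.
\end{proof}

We write \(\Omega\) for the common form. We write \(\cT_y(\bi)\) for the set of charts
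joined to the \(T_\cJ\) by sequences of adjacent charts.

\subsection{Charts and the splitting map}

\begin{proposition}
\label{prop:charts}
For \(w\le\dem(\bb)\) there is a reduced word \(\bw\) of \(w\) with the following
properties, for all \(\ba,\bc\) and \(y\le\dem(\ba\bw\bc)\).
\begin{enumerate}
\item If \(T_1\in\cT_y(\ba\bw\bc)\) and \(T_2\in\cT_w(\bb)\), then
\(\Split^{-1}(T_1\times T_2)\in\cT_y(\ba\bb\bc)\).
\item \(\Omega=\red^*\Omega+\braid^*\Omega+\{h,h^{\red}\}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Since adjacency is preserved by products and open embeddings, it suffices to prove (1)
for one pair \(T_1,T_2\).

\emph{Deleting one letter.} Let \(\bb=i\) and \(w=e\). Then \(X_e(i)=\Gm\), with
coordinate \(t\) and zero form. In this case we write \(\del\) for \(\red\). Choose a nest
that starts with the position of \(\bb\). Removing this position gives a nest for
\(\ba\bc\). Let \(g_r^\flat\) be the product at \(\del(z)\) indexed by what remains of
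\(J_r\), and let \(h_r^\flat\) be its Cartan part. By \eqref{eq:sl2} and
\eqref{eq:actions}, \(g_r\in\sU_-g_r^\flat\kappa_r\sU_+\). Here
\(\kappa_1=\alpha_i^\vee(t)\), a left step leaves \(\kappa\) unchanged, and a right step
with letter \(j\) applies \(s_j\) to it. This proves (1), and gives
\(h_r=h_r^\flat\kappa_r\). For \(r\ge2\) we claim that
\[
 \epsilon_r\{h_r,h_{r-1}\}-\epsilon_r\{h_r^\flat,h_{r-1}^\flat\}
 =\{\kappa_r,h_r^\flat\}-\{\kappa_{r-1},h_{r-1}^\flat\}.
\]
For a left step this follows by expanding. For a right step the two sides differ by
\(\{h_r^\flat/h_{r-1}^\flat,\kappa_r\kappa_{r-1}\}\). This vanishes by \eqref{eq:symbol},
because \(h_r^\flat/h_{r-1}^\flat\) lies in the image of \(\alpha_j^\vee\) and
\(\alpha_j(\kappa_r\kappa_{r-1})=1\). Summing over \(r\) proves (2).

We now use induction on \(|\bb|\), the empty word being trivial. Let \(\bb=i\bb'\) and
\(z_\bb=(t,z_{\bb'})\).

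\emph{The case \(w':=s_iw<w\).} By Lemma~\ref{lem:step}(2), forgetting \(t\) is an
isomorphism \(X_w(i\bb')\to X_{w'}(\bb')\). A nest that adds \(i\) last, in a hollow step,
shows that it preserves \(h\), \(\Omega\) and the set of charts. Take \(\bw=i\bw'\), where
\(\bw'\) is given by induction. It suffices to show that this isomorphism identifies the
splitting maps for \((\ba,i\bb',\bc;\bw)\) and \((\ba i,\bb',\bc;\bw')\).

The domains agree because \(x_i(t)\in\sN_w\). Let
\(B_{\bb'}(z_{\bb'})=n_-'B_{\bw'}(z'')g_+\) as in \eqref{eq:factor}, and write
\(B_i(t)n_-'=n_-B_i(t')\) with \(n_-\in\sU_-\). Then
\(n_-=x_i(t)\,\dot s_in_-'\dot s_i^{-1}\,x_i(-t')\) lies in \(\sN_w\). So the two maps
\(\red\) agree. By (G2), \(\sN_w^+B_i(t)=\sN_w^+\dot s_i=B_i(\C)\sN_{w'}^+\). So
\(\sN_w^+\) moves \(z_{\bb'}\) within its \(\sN_{w'}^+\)-orbit, and the two maps \(\braid\)
agree.

\emph{The case \(s_iw>w\).} Here \(w\le\dem(\bb')\). Take the word \(\bw\) given by
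induction, and let \((\red',\braid')\) be the splitting map for \((\ba,\bb',\bc;\bw)\). Let
\(\del\) delete the first letter of \(\bb\). We claim that on \(\{t\ne0\}\) the map
\(\del\) matches the two domains, and that
\begin{equation}
 \red=\red'\circ\del,\qquad t\circ\braid=t,\qquad \del\circ\braid=\braid'\circ\del.
 \label{eq:commute}
\end{equation}
The assertion on domains and the first identity follow from \eqref{eq:sl2} and
\eqref{eq:factor}, since \(x_{-i}(1/t)\in\sN_w^-\). Next, \(\sN_w^+=\sN_w\cap\sU_+^i\).
This group does not change \(t\), which gives the second identity, and it is normalized
by \(x_{-i}(\C)\). On chains of type \(\bb\), the map \(\del\) drops the first flag and
translates the others by \(x_{-i}(-1/t)\). So it sends \(\sN_w^+\)-orbits into
\(\sN_w^+\)-orbits, and \(X_w(\bb)\) into \(X_w(\bb')\). This gives the third identity.

Now (1) follows from \eqref{eq:commute}, the induction hypothesis, and the deletion of one
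letter in \(X_y(\ba\bb\bc)\) and in \(X_w(\bb)\). With \(h^\flat:=h\circ\del\) and
\(h^{\mathrm{br}\flat}:=h\circ\del\circ\braid\), the same three facts give
\[
 \Omega-\red^*\Omega-\braid^*\Omega
 =\{h,h^\flat\}+\{h^\flat,h^{\red}\}-\{h^{\mathrm{br}},h^{\mathrm{br}\flat}\}.
\]
By \eqref{eq:cartan} and \(W\)-invariance, the last symbol equals
\(\{h/h^{\red},h^\flat/h^{\red}\}\). Expanding it leaves \(\{h,h^{\red}\}\).
\end{proof}

\section{Cluster coordinates}

\subsection{Shen--Weng seeds}

A shuffle of \(\bp\) and \(\bq\) gives a nest \(\cJ\) for \(\bq^\op\bp\), in which the
letters of \(\bp\) are the right steps. Put \(\tilde h_r:=\eta_rh_r\), where
\(\eta_{m+n}=\eta\), and \(\eta_{r-1}\) is \(\eta_r\) at a right step and \(s_i(\eta_r)\) at
a left step with letter \(i\). In the coordinates \eqref{eq:conf}, the variables of the
Shen--Weng seed are the functions \(\omega_j(\tilde h_r)=\Delta_j(\eta_rg_r)\), listed
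without repetition; we call \(j\) the color. The first and last variables of each color
are frozen. Step \(r\), with letter \(i\), replaces the current variable \(A_L\) of color
\(i\) by a new one \(A_R\), and keeps the current variables \(A_j\), \(j\ne i\). It
contributes
\[
 \varepsilon_{LR}=-\epsilon_r,\qquad
 \varepsilon_{jL}=-\varepsilon_{jR}=\epsilon_rc_{ji}/2
\]
to the exchange matrix, together with the entries forced by the symmetrizer \((d_j)\).

\begin{theorem}[{\cite[Theorem~1.1 and Section~3]{SW}}]
\label{thm:SW}
The upper cluster algebra of this seed is \(\cO(\Conf(p,q))\). Its mutation class does
not depend on the words or on the shuffle, and is preserved by transposition.
\end{theorem}

For a singular Cartan matrix, \cite{SW} uses a larger torus. This multiplies the cell by
a torus and adds frozen variables, which we set equal to \(1\); see
Lemma~\ref{lem:product} or \cite[Section~2]{BY}.

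If \(A_L\) is mutable, then \(X_L\) involves \(A_R\) and no later variable. So the \(X_k\)
are independent. The chart of the seed is \(\sH\times T_\cJ\). By \eqref{eq:symbol},
\[
 \epsilon_r\{\tilde h_r,\tilde h_{r-1}\}
 =\epsilon_rd_i\dlog(A_R/A_L)\wedge\Bigl(2\dlog A_L+\sum_{j\ne i}c_{ij}\dlog A_j\Bigr),
\]
which is the contribution of step \(r\) to
\(\sum_{k,l}d_k\varepsilon_{kl}\dlog A_k\wedge\dlog A_l\). Hence the sum of these forms
orients the seed, and it restricts to \(\Omega\) at \(\eta=1\). By
Lemma~\ref{lem:product}, \(T_\cJ\) is the chart of a seed on \(X_e(\bq^\op\bp)\) oriented
by \(\Omega\), and \eqref{eq:conf} is a quasi-cluster isomorphism.

\subsection{Cluster localization}

\begin{proposition}
\label{prop:cluster}
Let \(y\le\dem(\bi)\).
\begin{enumerate}
\item Every chart in \(\cT_y(\bi)\) is the chart of a seed on \(X_y(\bi)\) oriented by
\(\Omega\). These seeds belong to one cluster structure, and satisfy \(\cA=\cU=\cO\).
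\item For \(\bw\) as in Proposition~\ref{prop:charts}, \(\Split^{-1}\) is a cluster
embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:adjacent} and~\ref{lem:seed}(4), if one chart in \(\cT_y(\bi)\) has such
a seed, then all do, and the seeds belong to one cluster structure. We have just seen
that this holds for \(y=e\).

Suppose that it holds for \(X_y(\ba\bb\bc)\). By Proposition~\ref{prop:charts}(1), there
is a seed \(\Sigma\) with chart \(\Split^{-1}(T_1\times T_2)\). This chart lies in the
principal open set \(\cV\). So Lemma~\ref{lem:seed}(1),(3) give a set \(S\) such that
\(\cV=D(\prod_{s\in S}A_s)\) and \(\freeze_S\Sigma\) is a seed on \(\cV\). By
Lemma~\ref{lem:product}, it is quasi-equivalent to a product of seeds with charts \(T_1\)
and \(T_2\). By \eqref{eq:cartan}, the term \(\{h,h^{\red}\}\) in
Proposition~\ref{prop:charts}(2) restricts to zero on \(T_1\times\{1\}\) and on
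\(\{1\}\times T_2\). So both seeds are oriented by the respective forms \(\Omega\). Taking
\(y=e\) proves the existence of the seeds on every \(X_w(\bb)\). The argument then applies
to every \(y\), and proves (2).

For \(\cA=\cU\), we show as in \cite{CGGLSS} that the coordinates lie in \(\cA\). By
Lemma~\ref{lem:slice}, \(\cO(X_y(\bi))\) is generated by the \(z_k\) and a unit. Units lie
in \(\cA\) by Lemma~\ref{lem:seed}(1). Choose a nest with \(J_1=\{k\}\). If its first step
is hollow, then \(z_k=0\). Otherwise \(z_k\) is invertible on \(T_\cJ\), so
\(z_k\in\cA\) by Lemma~\ref{lem:seed}(1).
\end{proof}

\begin{corollary}[Contraction and cancellation]
\label{cor:moves}
\leavevmode
\begin{enumerate}
\item Let \(\bw\) be any reduced word of \(\dem(\bb)\). There is a cluster embedding
\[
 \Conf(\bw\bc,\bq)\times X(\bb)\longrightarrow\Conf(\bb\bc,\bq)
\]
with image \(\{\pos(\sB^0,\sB^{|\bb|})=\dem(\bb)\}\). The projection to the first factor
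only replaces the initial chain of type \(\bb\) by the chain of type \(\bw\) with the same
ends.
\item There is a cluster embedding
\[
 \Conf(\ba\bc,\bq)\times E\longrightarrow\Conf(\ba\,ii\,\bc,\bq)
\]
that maps \(\Conf(\ba\bc,\bq)\times E_0\) onto \(\{\sB^{|\ba|}=\sB^{|\ba|+2}\}\). On this
locus, the projection to the first factor only forgets \(\sB^{|\ba|+1}\) and
\(\sB^{|\ba|+2}\).
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:cluster}(2) to the second factor of \eqref{eq:conf}. Wherever
\(n_-=1\) in \eqref{eq:factor}, the map \(\red\) leaves the decorations and the flags
outside the factor \(\bb\) unchanged.

For (1), take \(w=\dem(\bb)\). Lemma~\ref{lem:slice} identifies the image and shows that
\(n_-=1\). Theorem~\ref{thm:SW} allows us to change the reduced word. For (2), take
\(\bb=ii\) and \(w=e\). Since
\[
 B_i(a)B_i(b)=\varphi_i\begin{pmatrix}ab-1&-a\\ b&-1\end{pmatrix},
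\]
we have \(X_e(ii)=E\). Its chart \(\{b\ne0\}\) has a seed with mutable variable \(b\). The
two flags coincide exactly when this matrix lies in \(\sB_+\), that is, when \(b=0\). In
that case \(ab\ne1\) and \(n_-=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)--(3)}]
The partition is Proposition~\ref{prop:partition}. We claim that for admissible \(\pi\)
with end \(u\) and \(|\pi|=c\), there is a cluster embedding
\[
 \Conf(\underline u,\bq)\times X(\pi)\times E^c\longrightarrow\Conf(\bp,\bq)
\]
with two properties. It maps \(\Conf(\underline u,\bq)\times X(\pi)\times E_0^c\) onto the
set of points whose plus chain follows \(\pi\). On this set, the first projection only
replaces the plus chain by the reduced chain with the same ends.

For \(c=0\) this is Corollary~\ref{cor:moves}(1). For \(c>0\), choose a reduced word
\(\ba i_1\) of \(u_0\), contract \(\bp_0\) to it, and cancel the pair \(i_1i_1\). The
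condition \(\sigma_{r_1-1}=u_0\) defines the image of the first embedding. Since
\(\ba i_1\) is reduced, the condition \(\sigma_{r_1}=u_0s_{i_1}\) then says that the flags
on the two sides of \(i_1i_1\) coincide. On this locus, \(\sB^0\), the flags \(\sB^r\) with
\(r\ge r_1\), the minus chain and the decorations are unchanged. So the remaining
conditions say that the new chain follows the admissible factorization
\((\ba\bp_1)\,i_2\,\bp_2\cdots i_c\,\bp_c\). The claim follows by induction.

Apply the transposed claim for \(\rho\) to the factor \(\Conf(\underline u,\bq)\). The
composite is a cluster embedding of \(\Conf(u,v)\times X(\pi)\times X(\rho)\times
E^{|\pi|+|\rho|}\), with the effect on \(Z_{\pi,\rho}\) stated in (3). Choose \(\Sigma\) in
the Shen--Weng mutation class, and choose \(S\), so that \(\freeze_S\Sigma\) is
quasi-equivalent to a product seed that contains the variable \(b\) of each copy of \(E\).
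Let \(K\) be the set of the corresponding vertices. By
Proposition~\ref{prop:cluster}(1), every factor satisfies \(\cA=\cU=\cO\), and so does
\(\Conf(p,q)\). This proves (2) and (3). Each \(A_k\), \(k\in K\), is a unit times the
corresponding \(b\), which proves (1).
\end{proof}

\subsection{The open stratum}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(4)}]
The first assertion is part of Proposition~\ref{prop:partition}. For \(u=\dem(\bp)\), the
map \(\braid\) translates the plus chain by the element of \(\sN_u^+\) that moves its last
flag to \(\dot u\sB_+\). This is the definition of \eqref{eq:open} in \cite{Miz}. By
transposition, it remains to treat the variables of \(X(\bp)\).

We first show that an element \(n\in\sU_+\) fixing \(\dot u\sB_+\) acts trivially on
\(X(\bp)\). This is clear if \(\bp\) is reduced. Otherwise, braid moves bring \(\bp\) to the
form \(\ba\,ii\,\bc\). On the dense set where \(\sB^{|\ba|}\ne\sB^{|\ba|+2}\), induction
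shows that \(n\) fixes every flag except possibly \(\sB^{|\ba|+1}\). It acts by a
translation on the affine line of flags in position \(s_i\) from \(\sB^{|\ba|}\), and fixes
one of them, so it fixes them all.

Thus \(\braid:D_u(\bp)\to X(\bp)\) is \(\sU_+\)-invariant. By Lemma~\ref{lem:slice},
pullback along it preserves primes and is bijective on units. Since \(\cO(D_u(\bp))\) is a
localization of \(\C[z]\), we may replace the seed of \(X(\bp)\) by a quasi-equivalent one
whose variables, mutable and frozen, pull back to irreducible polynomials. Such a
polynomial \(f(z)\) is \(\sU_+\)-invariant, and by (3) it is a nontrivial Laurent monomial
in the variables of \(\Sigma\).

Let \(\mathbf r\) be a word containing every letter. Forgetting the outer flags gives a
dominant rational map \(\Conf(\mathbf r\bp\mathbf r,\bq)\dashrightarrow\Conf(\bp,\bq)\),
where the first remaining flag is decorated by \(B_{\mathbf r}\sU_+\). The Shen--Weng
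variables are \(\sG\)-invariant pairings of decorated flags. So all variables of a
Shen--Weng seed pull back to distinct \emph{mutable} variables of a Shen--Weng seed, with
the same exchange relations at the vertices that were mutable. By mutation, all variables
of \(\Sigma\) pull back to distinct mutable variables of one seed. By
\(\sU_+\)-invariance, \(f\) pulls back to the same polynomial in the middle coordinates,
which is a prime or a unit. Lemma~\ref{lem:seed}(1) now shows that \(f\) is a single
variable of \(\Sigma\). The \(X_k\) agree by (3), so the exchange relations agree, and the
assertion persists under mutation.
\end{proof}

\begin{remark}
\label{rem:comparison}
An open subset of a cluster variety inherits at most one cluster structure by freezing.
Indeed, two freezings with the same open set invert associate cluster variables. These
are equal, because a cluster variable outside a cluster has a nonnegative denominator
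vector. The seeds that contain given cluster variables are connected by mutations at the
other vertices. Both facts are proved in \cite[Section~6]{CL}. Apply this to
Corollary~\ref{cor:moves}(1) with \(\bc\) and \(\bq\) empty. It follows that our cluster
structure on \(X(p)\) is independent of the word. In finite type, comparison with
\cite[Theorem~1.1]{Miz} shows that it is the structure of \cite{CGGLSS}.
\end{remark}

\section{Application to entire strata}

\subsection{Braids divisible by the half twist}

\begin{lemma}
\label{lem:one-piece}
Suppose that \(\bp=\beta\,i_1\cdots i_c\), and that
\(\dem(\bp)=us_{i_c}\cdots s_{i_1}\) has length \(\ell(u)+c\). Then the only possible
admissible factorization with end \(u\) is the one with \(\bp_0=\beta\) and all other
\(\bp_j\) empty. It occurs if and only if \(\dem(\beta)=\dem(\bp)\).
\end{lemma}

\begin{proof}
Let a chain have \(\sigma_m=u\). Reading its last \(c\) steps backwards, the position
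relative to \(\sB^0\) must increase at every step, until \(\sigma_{m-c}=\dem(\bp)\). So
\(\dem(\beta)=\dem(\bp)\), and the chain follows the stated factorization. Every
admissible factorization is followed by some chain, by Theorem~\ref{thm:main}(3).
Conversely, if \(\dem(\beta)=\dem(\bp)\), then the stated factorization satisfies
\eqref{eq:admissible} and has end \(u\).
\end{proof}

For the rest of this subsection, \(\sG\) is of finite type. For a chain \(\sB^\bullet\),
let \(\mathfrak b^r\) be the Lie algebra of the stabilizer of \(\sB^r\), and let
\(\mathfrak n^r\) be its nilradical. Let \(e_i\) be a root vector for \(\alpha_i\). Define
the \emph{endpoint map} \(\phi_\bp:\Aff^\bp\to\sG/\sB_+\) by \(z\mapsto B_\bp(z)\sB_+\).

\begin{proposition}
\label{prop:smooth}
If \(\Delta\) divides \(p\), then \(\phi_\bp\) is smooth. If \(\sG\) is simply laced, the
converse holds.
\end{proposition}

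\begin{proof}
Identify the tangent space at \(\sB^m\) with \(\mathfrak g/\mathfrak b^m\). The derivative
of \(\phi_\bp\) in \(z_r\) is the class of
\(\operatorname{Ad}(B_{p_1}(z_1)\cdots B_{p_{r-1}}(z_{r-1}))e_{p_r}\), and this vector spans
\((\mathfrak b^{r-1}+\mathfrak b^r)/\mathfrak b^r\). So the image of \(d\phi_\bp\) is
\((\sum_r\mathfrak b^r)/\mathfrak b^m\). Under the Killing form, its annihilator is
\begin{equation}
 \bigcap_{r=0}^m\mathfrak n^r.
 \label{eq:annihilator}
\end{equation}
In particular, this space is unchanged by braid moves. If \(\Delta\) divides \(p\), then
for a suitable word the chain contains two flags in position \(w_0\), so
\eqref{eq:annihilator} is zero.

Now let \(\sG\) be simply laced, and suppose that \(\Delta\) does not divide \(p\). Since
\(\Delta\) is the least common multiple of the generators, some \(i\) is not a left divisor
of \(p\). We show that for any such \(i\) there is a chain starting at \(\sB_+\) for which
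\eqref{eq:annihilator} contains \(e_i\). The induction on the length of \(p\) is modelled
on H\'ee's proof of the faithfulness of the Lawrence--Krammer representation \cite{Hee}.

The empty braid is trivial, so write \(p=jp'\) with \(j\ne i\). If \(i\) is not a left
divisor of \(p'\), take a chain for \((p',i)\), translate it by \(x_{-j}(1)\), which fixes
\(e_i\), and put \(\sB_+\) in front. Otherwise \(p=jip''\). Then \(i\) and \(j\) do not
commute, and \(j\) is not a left divisor of \(p''\), since \(jij=iji\). Take a chain for
\((p'',j)\), and translate it by \(\dot s_j\dot s_i\), which sends \(\C e_j\) to \(\C e_i\).
Put \(\sB_+\) and \(\dot s_j\sB_+\) in front. Both of their nilradicals contain \(e_i\), so
this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half-twist}]
By \eqref{eq:conf}, \(\Conf(p,q)\) is open in \(\sH\times\Aff^{\bq^\op}\times\Aff^\bp\).
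Its strata are the preimages of products of Schubert cells under \(\phi_\bp\) and the
analogous map for the minus chain.

(1) Both maps are smooth by Proposition~\ref{prop:smooth}, so every stratum is a smooth
scheme. The half twist is also a right divisor of \(p\) and \(q^\op\), and every reduced
braid is a right divisor of \(\Delta\). So \(\beta\) and \(\gamma\) exist. For the words
\(\beta\,\underline{w_0u}\) and \(\gamma\,\underline{w_0v^{-1}}\),
Lemma~\ref{lem:one-piece} gives the criterion for nonemptiness, and shows that the
stratum is a single piece with \(|K|=c(u,v)\). The other factors of \(X(\pi)\) and
\(X(\rho)\) come from reduced words, so they are points. Now apply Theorem~\ref{thm:main}.

(2) Every plus chain occurs in some point of \(\Conf(p,q)\), because the two oppositeness
conditions are nonempty open conditions on the irreducible variety of minus chains. The
hypothesis therefore implies that \(\phi_\bp\) is everywhere transverse to the Schubert
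cells. Since \(\phi_\bp\) is \(\sB_+\)-equivariant, the image of its differential also
contains the tangent space of the cell. So \(\phi_\bp\) is smooth, and \(\Delta\) divides
\(p\) by Proposition~\ref{prop:smooth}. Transposition gives the same for \(q\).
\end{proof}

\subsection{Lower strata and upper cluster algebras}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let \(Z\) be a component of a lower stratum, with its reduced structure. The pieces are
irreducible and locally closed, so one of them is open in \(Z\). It has
\(K\ne\varnothing\), so it is isomorphic to \(V\times\Aff^1\) with \(V\) smooth.

Suppose that \(Z\) is the spectrum of an upper cluster algebra with invertible frozen
variables; we make no assumption on the rank of the exchange matrix. Then \(Z\) is normal
and affine. The union of its cluster tori has the same regular functions as \(Z\), so its
complement has codimension at least two. The top form \(\nu=\bigwedge_j\dlog A_j\) changes
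only by a sign under mutation. Hence it is regular on all cluster tori, and therefore on
\(V\times\Aff^1\).

A nonzero regular top form on \(V\times\Aff^1\) depends polynomially on the coordinate
\(t\) of \(\Aff^1\) and contains the factor \(dt\). So it has a pole of order at least two
along \(V\times\{\infty\}\). But a product of logarithmic differentials has at most a
simple pole along any divisor. This is a contradiction.
\end{proof}

\section{Examples}

In the first two examples, \(\sG=\mathrm{SL}_3\) and \(q\) is empty.

\begin{example}[A reducible stratum]
\label{ex:running}
Let \(\bp=1122112\), the word used in the examples of \cite{Miz}. It has ten admissible
factorizations. We list them by the positions of the letters \(i_j\).
\[
\begin{array}{c|l}
 \text{end}&\{r_1,\dots,r_c\}\\ \hline
 w_0&\varnothing\\
 s_1s_2&\{4\},\ \{6\},\ \{2,4\}\\
 s_2s_1&\{7\}\\
 s_1&\{6,7\}\\
 s_2&\{2,6\},\ \{4,6\},\ \{2,4,6\}\\
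 e&\{2,6,7\}
\end{array}
\]
The three pieces of the stratum of \(s_1s_2\) are the products of \(\Conf(s_1s_2,e)\) with
\[
 X(112)\times X(1112)\times\Aff^1,\qquad
 X(11221)\times X(122)\times\Aff^1,\qquad
 X(112)\times\Aff^2.
\]
They lie in \(\{z_4=0\}\), \(\{z_6=0\}\) and \(\{z_2=z_4=0\}\), respectively. On \(z_4=0\)
the chain shortens to type \(11112\), on \(z_6=0\) to type \(11222\), and on their
intersection to type \(112\). All three words have Demazure product \(s_1s_2\). So the
stratum is an open subset of \(\{z_4z_6=0\}\) that meets \(\{z_4=z_6=0\}\), and it is
reducible and singular.
\end{example}

\begin{example}[A singular component]
\label{ex:triangle}
Let \(\bp=(1122)^3\) and \(u=e\). A flag is an incident pair of a point and a line in
\(\mathbb P^2\). Forget the decorations and the middle flag of each pair of equal letters.
This is a smooth surjection onto the variety of points \(P_1,P_2,P_3\) and lines
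\(L_1,L_2,L_3\) with \(P_k,P_{k+1}\in L_k\), where indices are taken modulo \(3\) and
\((P_1,L_1)\) is fixed. Near the configuration in which all points and all lines coincide,
let \(a_k\) be the abscissa of \(P_k\) and \(m_k\) the slope of \(L_k\), with
\(a_1=m_1=0\). The only equation is
\[
 m_2(a_3-a_2)=m_3a_3,
\]
an irreducible quadric cone. So the stratum has a singular irreducible component. Such a
component cannot satisfy Theorem~\ref{thm:main}(3).
\end{example}

\begin{example}[Type \(B_2\)]
No braid move applies to \(\bp=12112212\) in type \(B_2\), so \(\Delta\) does not divide
\(p\). Along the initial factor \(121\), the nilradicals intersect in a line conjugate to
\(\C e_2\). Along the final factor \(212\), they intersect in a line conjugate to
\(\C e_1\). Long and short root vectors are not conjugate, so \eqref{eq:annihilator} is zero
and \(\phi_\bp\) is smooth. Taking \(q=\Delta\) shows that
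Theorem~\ref{thm:half-twist}(2) needs the simply laced hypothesis.
\end{example}

\begin{thebibliography}{CGGLSS25}

\bibitem[BY25]{BY}
H.~Bao and J.~Y.~Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties},
arXiv:2506.10382, 2025.

\bibitem[BFZ05]{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and
double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[CL20]{CL}
P.~Cao and F.~Li, \emph{The enough \(g\)-pairs property and denominator vectors of cluster
algebras}, Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[CGGLSS25]{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, and J.~Simental, \emph{Cluster structures
on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025), 369--479.

\bibitem[CGGS24]{CGGS}
R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental, \emph{Algebraic weaves and braid
varieties}, Amer. J. Math. \textbf{146} (2024), 1469--1576.

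\bibitem[Deo85]{Deo}
V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math.
\textbf{79} (1985), 499--511.

\bibitem[FG09]{FG}
V.~Fock and A.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 865--930.

\bibitem[Fra16]{Fra}
C.~Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math.
\textbf{81} (2016), 40--77.

\bibitem[GLSB26]{GLSB}
P.~Galashin, T.~Lam, and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II:
General type}, Invent. Math. \textbf{243} (2026), 1079--1127.

\bibitem[GLS13]{GLS}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math.
\textbf{18} (2013), 249--274.

\bibitem[GKSS26]{GKSS}
E.~Gorsky, S.~Kim, T.~Scroggin, and J.~Simental, \emph{Splicing braid varieties},
Can. Math. Commun. \textbf{1} (2026), e4.

\bibitem[H\'ee09]{Hee}
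J.-Y.~H\'ee, \emph{Une d\'emonstration simple de la fid\'elit\'e de la repr\'esentation de
Lawrence--Krammer--Paris}, J. Algebra \textbf{321} (2009), 1039--1048.

\bibitem[KL79]{KL}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras},
Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KWY13]{KWY}
A.~Knutson, A.~Woo, and A.~Yong, \emph{Singularities of Richardson varieties},
Math. Res. Lett. \textbf{20} (2013), 391--400.

\bibitem[Kum02]{Kum}
S.~Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory},
Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[LS23]{LS}
T.~Lam and D.~E.~Speyer, \emph{Cohomology of cluster varieties II: Acyclic case},
J. Lond. Math. Soc. \textbf{108} (2023), 2377--2414.

\bibitem[M\'en22]{Men}
E.~M\'enard, \emph{Cluster algebras associated with open Richardson varieties: an algorithm
to compute initial seeds}, arXiv:2201.10292, 2022.

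\bibitem[Miz26]{Miz}
Y.~Mizuno, \emph{Mutation sequences along weaves and amalgamation of braid varieties},
arXiv:2609.05833, 2026.

\bibitem[SW21]{SW}
L.~Shen and D.~Weng, \emph{Cluster structures on double Bott--Samelson cells},
Forum Math. Sigma \textbf{9} (2021), e66.

\end{thebibliography}

\end{document}
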